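\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\ctd}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\avg}[1]{\langle #1\rangle}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\begin{document}

\title{A Short Proof for List $k$-means and List $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Under side constraints, an optimal clustering may be an arbitrary partition of the data. Bhattacharya, Jaiswal and Kumar showed that one can nevertheless compute, in time $O(nd\cdot 2^{\tilde O(k/\eps)})$, a list of $2^{\tilde O(k/\eps)}$ choices of $k$ centers which, for any fixed partition, is likely to contain a $(1+\eps)$-approximation to its $k$-means cost. For $k$-median their exponent is $\tilde O(k/\eps^{O(1)})$.
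We give a short, self-contained proof of this theorem. Each center is just the mean of $O(1/\eps)$ random points. The analysis consists of one rounding step and one comparison of two distributions, and it needs no initial approximate solution. The same proof covers $k$-median, where it lowers the exponent to $\tilde O(k/\eps)$. A separate counting argument raises the lower bound on the list size for $k$-means from $2^{\tilde\Omega(k/\sqrt\eps)}$ to $k^{\Omega(k/\eps)}$.
\end{abstract}

\section{Introduction}

In center based clustering, each point is normally assigned to its nearest center, so the centers determine the clusters. Side constraints, such as lower or upper bounds on cluster sizes, break this rule. A point may have to join a distant center, and the clusters may overlap geometrically in any way.

Ding and Xu~\cite{dx15} proposed a common model for these problems. In the \emph{constrained $k$-means} problem we are given $X\subset\R^d$ and a family $\ctd$ of feasible partitions of $X$ into $k$ clusters. We seek a feasible partition, and a center for each cluster, minimizing the total squared distance from points to their centers. The family comes with a \emph{partition algorithm}, which finds the cheapest feasible assignment to any given $k$ centers. What remains is to find the centers.

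Bhattacharya, Jaiswal and Kumar~\cite{bjk} isolated this task as the \emph{list $k$-means} problem: without knowing the target partition, produce a short list of $k$-tuples of centers, one of which is within a factor $1+\eps$ of the best centers for that partition. Their main theorem gives lists whose size depends only on $k$ and $\eps$, for both $k$-means and $k$-median. This paper gives a simpler proof of that theorem.

\subsection{Related work}

Kumar, Sabharwal and Sen~\cite{kss} gave linear time approximation schemes for unconstrained $k$-means and $k$-median with $k$ fixed. Schemes based on $D^2$-sampling, the seeding rule of $k$-means++~\cite{av07}, were given in~\cite{jks,jky}. For arbitrary partitions, Ding and Xu~\cite{dx15} obtained lists of size $(\log n)^k\,2^{\poly(k/\eps)}$, and \cite{bjk} improved this to $2^{\tilde O(k/\eps)}$ for $k$-means.\footnote{Throughout, $\tilde O$ hides a factor $O(\log(2k/\eps))$.} Feng et al.~\cite{fhhw} and Feng and Fu~\cite{ff} sharpened the bound within this order.

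The closest simplification we know is that of Bhattacharya, Goyal, Jaiswal and Kumar~\cite{bgjk} (see also~\cite{gjk}). It replaces the $k$ adaptive rounds of~\cite{bjk} by a single round. In exchange it needs a constant factor solution of the unconstrained problem, and it still searches through the subsets of a large sample. Our proof needs neither.

For $k$-median, \cite{bjk} relies on a procedure from~\cite{kss} that turns a uniform sample into $2^{(1/\eps)^{O(1)}}$ candidate medians. Even without constraints, the best running time listed in the recent paper of Karthik and Minzer~\cite{km26} is $2^{\tilde O(k/\eps^2)}\poly(n,d)$. Assuming Almost ETH, that paper rules out time $2^{(k/\eps)^{1-\beta}}\poly(n,d)$ for every constant $\beta\in(0,1)$.

\subsection{Preliminaries}

Let $z=2$ for $k$-means and $z=1$ for $k$-median. For a finite nonempty set $C\subset\R^d$ and a finite multiset $P\subset \R^d$, put
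\[
D_C(x)=\min_{c\in C}\|x-c\|,\qquad
\Phi_C(P)=\sum_{x\in P}D_C(x)^z,\qquad
\Delta(P)=\min_{c\in\R^d}\Phi_c(P),
\]
where $\Phi_c$ abbreviates $\Phi_{\{c\}}$. A \emph{clustering} of $X$ is any partition $\bO=\{O_1,\dots,O_k\}$, and $\opt_k(\bO)=\sum_j\Delta(O_j)$. A \emph{$k$-center} is a tuple of $k$ points, not necessarily distinct. For $K=(c_1,\dots,c_k)$, let $\cost_K(\bO)$ be the minimum of $\sum_j\Phi_{c_{\pi(j)}}(O_j)$ over permutations $\pi$. Running times count operations on real numbers.

For a nonnegative function $f$ on a nonempty multiset $P$, write
\[
\avg{f}=\Big(\frac1{|P|}\sum_{x\in P}f(x)^z\Big)^{1/z},
\qquad\text{and let}\qquad
\rho_c(P)=\Big(\frac{\Phi_c(P)}{|P|}\Big)^{1/z}.
\]
Thus $\rho_c(P)$ is $\avg f$ for $f(x)=\|x-c\|$. We use two standard facts. The first is Minkowski's inequality. The second is the variance computation of Inaba, Katoh and Imai~\cite{inaba}.

\begin{fact}\label{fact:mink}
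If $f,g,h\ge0$ and $f\le g+h$ on $P$, then $\avg f\le\avg g+\avg h$.
\end{fact}

\begin{fact}\label{fact:var}
Let $p$ be a probability distribution on $P$, and let $m$ be the mean of $M$ independent samples from $p$. For every $\mu\in\R^d$,
\[
\E\sum_{x\in P}p(x)\|x-m\|^2\le\Big(1+\frac1M\Big)\sum_{x\in P}p(x)\|x-\mu\|^2 .
\]
\end{fact}
\begin{proof}
Let $a=\sum_xp(x)x$ and $V=\sum_xp(x)\|x-a\|^2$. For every $c$ we have $\sum_xp(x)\|x-c\|^2=V+\|c-a\|^2$, and independence gives $\E\|m-a\|^2=V/M$. So the left side equals $(1+1/M)V$, while the sum on the right is at least $V$. \qed
\end{proof}

The next lemma is the only step of the upper bound that treats the two objectives differently.

\begin{lemma}[Sampling]\label{lem:sample}
Let $M$ be a positive integer and $\delta=1/M$. Let $P$ be a multiset of $s\ge1$ points with $\rho_\mu(P)\le r$ for some $\mu\in\R^d$. There is a distribution $p$ on $P$, giving each of the $s$ members probability at most $2/(\delta s)$, such that the mean $m$ of $M$ independent samples from $p$ satisfies
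\[
\E\,\Phi_m(P)\le(1+\delta)^2\,s\,r^z .
\]
\end{lemma}

For $z=2$, take $p$ uniform and apply Fact~\ref{fact:var}. For $z=1$, a reweighting proves it in a few lines; see Section~\ref{sec:median}.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $z\in\{1,2\}$. There is a randomized algorithm that takes a set $X$ of $n$ points in $\R^d$, an integer $k\ge1$ and $\eps\in(0,1]$, runs in time $O(nd\cdot2^{\tilde O(k/\eps)})$, and returns a list $\cL$ of $2^{\tilde O(k/\eps)}$ $k$-centers with the following property. For each fixed clustering $\bO$ of $X$, with probability at least $1/2$ some $K\in\cL$ satisfies
\[
\cost_K(\bO)\le(1+\eps)\,\opt_k(\bO).
\]
\end{theorem}

For $z=2$ this is Theorem~1 of~\cite{bjk}. For $z=1$ it strengthens that theorem, whose exponent is $\tilde O(k/\eps^{O(1)})$. As in~\cite{dx15,bjk}, an approximation scheme follows.

\begin{corollary}
Suppose the partition algorithm takes time $T$. Then constrained $k$-means and constrained $k$-median can be approximated within a factor $1+\eps$, with probability at least $1/2$, in time $O((nd+T)\cdot2^{\tilde O(k/\eps)})$.
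\end{corollary}
\begin{proof}
Run the partition algorithm on each member of $\cL$ and keep the cheapest result. Theorem~\ref{thm:main}, applied to an optimal feasible clustering, bounds its cost. \qed
\end{proof}

In particular, unconstrained Euclidean $k$-median can be approximated in time $O(nd\cdot2^{\tilde O(k/\eps)})$. We also strengthen the $2^{\tilde\Omega(k/\sqrt\eps)}$ lower bound of~\cite{bjk}. This result is independent of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $z=2$, $k\ge2$ and $0<\eps\le1/512$. There are a point set $X$ and a family $\ctd$ of clusterings of $X$ such that any list containing a $(1+\eps)$-approximate $k$-center for at least half of the clusterings in $\ctd$ has size $k^{\Omega(k/\eps)}$.
\end{theorem}

\subsection{Our Techniques}

The outline is due to~\cite{bjk}, which builds on~\cite{jks}. Centers are found one at a time, each for the remaining cluster that currently costs the most, and with a small additive error allowed. Points of this cluster far from the current centers are reached by $D^z$-sampling. Points near a current center are represented by copies of that center. The analysis in~\cite{bjk} has two cases, according to whether the cluster is likely to be sampled at all. It takes ten lemmas, and then it is adapted to $k$-median. Three changes shorten it.

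First, we choose the boundary between near and far differently. If the cluster has optimal center $\mu$ and average radius $r$, with the additive error included in $r$, the boundary is a small multiple of $D_C(\mu)+r$. One triangle inequality shows that far points are likely to be sampled, and another shows that near points are cheap to move. This holds whatever the cost of the cluster, so the two cases disappear. Working with average distances, rather than with centroids, lets the same lines serve both objectives.

Second, we do not extract a uniform sample of the cluster from a larger sample. We only check that the algorithm's distribution is pointwise at least $\lambda=\poly(\eps/k)$ times an ideal one. An event about $M$ ideal samples then keeps at least a $\lambda^M$ fraction of its probability, and the usual device of independent repetition does the rest. This removes the subset enumeration, the rejection sampling and the tail bound.

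Third, a median is a weighted mean, with the weights of Weiszfeld's classical iteration~\cite{weiszfeld}. These weights depend on the unknown optimum. But the algorithm does not have to know the ideal distribution, so it is enough that a smoothed version of the weights is bounded. This replaces the procedure of~\cite{kss}.

Section~\ref{sec:algo} states the algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:median} proves Lemma~\ref{lem:sample} for $z=1$.

\section{The Algorithm}\label{sec:algo}

For a finite nonempty set $C$, define a distribution $q_C$ on $X\cup C$ by tossing a fair coin. On heads, return a uniformly random point of $C$. On tails, return $x\in X$ with probability $D_C(x)^z/\Phi_C(X)$. (If $\Phi_C(X)=0$, always act as on heads.) Set
\[
M=\Big\lceil\frac{50}{\eps}\Big\rceil,\qquad
\delta=\frac1M,\qquad
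\lambda=\frac{\delta^4}{12k},\qquad
\gamma=\frac{\delta}{2}\,\lambda^M .
\]

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Trial$(X,k,\eps)$}
\begin{enumerate}
\item Let $c_0$ be any point of $X$.
\item For $i=1,\dots,k$: let $C=\{c_0,\dots,c_{i-1}\}$, draw $M$ independent samples from $q_C$, and let $c_i$ be their mean.
\item Return $(c_1,\dots,c_k)$.
\end{enumerate}
The list $\cL$ consists of the outputs of $N=\lceil\gamma^{-k}\rceil$ independent trials.
\end{minipage}}
\end{center}

The point $c_0$ only keeps $C$ nonempty. We have $\log N=O(kM\log(kM))$, and a trial takes $nd\cdot\poly(k/\eps)$ time. So the list size and the running time are as claimed in Theorem~\ref{thm:main}.

\section{Analysis}\label{sec:analysis}

Fix a clustering $\bO=\{O_1,\dots,O_k\}$ and write $\opt=\opt_k(\bO)$. Give cluster $O_j$ the budget
\[
b_j=\Delta(O_j)+\frac{\delta}{k}\,\opt,
\]
and say that a point $c$ \emph{serves} $O_j$ if $\Phi_c(O_j)\le(1+\delta)^{22}\,b_j$. Since $\delta\le\eps/50$ and $\eps\le 1$,
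\begin{equation}\label{eq:total}
\sum_{j=1}^k(1+\delta)^{22}\,b_j=(1+\delta)^{23}\,\opt\le e^{\eps/2}\,\opt\le(1+\eps)\,\opt .
\end{equation}
Consider the following event in a single trial.
\begin{quote}
$\mathcal P(i)$: there are distinct indices $j_1,\dots,j_i$ such that $c_l$ serves $O_{j_l}$ for $l=1,\dots,i$.
\end{quote}
The event $\mathcal P(0)$ always holds. We will show that, given any $c_1,\dots,c_{i-1}$ satisfying $\mathcal P(i-1)$, the event $\mathcal P(i)$ has probability at least $\gamma$. This proves Theorem~\ref{thm:main}. Indeed, each trial then achieves $\mathcal P(k)$ with probability at least $\gamma^k$, so all $N$ trials fail with probability at most $1/e$. By~\eqref{eq:total}, a trial achieving $\mathcal P(k)$ returns a $(1+\eps)$-approximation.

So fix such $c_1,\dots,c_{i-1}$, and let $C=\{c_0,\dots,c_{i-1}\}$. Call the clusters $O_{j_1},\dots,O_{j_{i-1}}$ \emph{matched}. Let $O=O_j$ be an unmatched cluster with the largest value of $\Phi_C(O)$. We show that $c_i$ serves $O$ with probability at least $\gamma$. Every point serves an empty cluster, so assume $s=|O|\ge1$. Choose $\mu$ with $\Phi_\mu(O)=\Delta(O)$, and put
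\[
r=(b_j/s)^{1/z},\qquad R=D_C(\mu)+r .
\]
Note that $\rho_\mu(O)\le r\le R$. Call $x\in O$ \emph{far} if $D_C(x)>\delta R$, and \emph{near} otherwise. Let $\hat x=x$ if $x$ is far, and let $\hat x$ be a closest point of $C$ if $x$ is near. Let $\hat O$ be the multiset $\{\hat x:x\in O\}$.

\begin{lemma}[Far points are likely]\label{lem:far}
Every far point $x$ has $q_C(x)\ge\delta^3/(6ks)$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:mink} on $O$ to $D_C(y)\le D_C(\mu)+\|y-\mu\|$. This gives $\avg{D_C}\le R$, that is, $\Phi_C(O)\le sR^z$. By the choice of $O$, the unmatched clusters contribute at most $ksR^z$ to $\Phi_C(X)$. By~\eqref{eq:total}, the matched clusters contribute at most $2\,\opt\le(2k/\delta)\,b_j\le(2k/\delta)\,sR^z$. Hence $\Phi_C(X)\le(3k/\delta)\,sR^z$, and a far point satisfies
\[
D_C(x)^z>\delta^2R^z\ge\frac{\delta^3}{3ks}\,\Phi_C(X).
\]
In particular $\Phi_C(X)>0$, and the coin shows tails with probability $1/2$. \qed
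\end{proof}

\begin{lemma}[Near points are cheap to move]\label{lem:near}
For every $c\in\R^d$ we have $|\rho_c(O)-\rho_c(\hat O)|\le4\delta r$.
\end{lemma}
\begin{proof}
If $x$ is near, then
\[
D_C(x)\le\delta\,(D_C(\mu)+r)\le\delta\,(D_C(x)+\|x-\mu\|+r).
\]
Since $\delta\le1/2$, this gives $\|x-\hat x\|=D_C(x)\le2\delta(\|x-\mu\|+r)$. Far points do not move. By Fact~\ref{fact:mink}, the function $h(x)=\|x-\hat x\|$ on $O$ has $\avg h\le4\delta r$. Finally, $\|x-c\|$ and $\|\hat x-c\|$ differ by at most $h(x)$, so Fact~\ref{fact:mink} gives the claim. \qed
\end{proof}

\begin{lemma}\label{lem:step}
The point $c_i$ serves $O$ with probability at least $\gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:near}, $\rho_\mu(\hat O)\le(1+4\delta)r\le(1+\delta)^4r$. Apply Lemma~\ref{lem:sample} to $\hat O$ with radius $(1+\delta)^4r$. Let $p$ be the resulting distribution, and let $m$ be the mean of $M$ independent samples from $p$. By Markov's inequality, $\Phi_m(\hat O)$ is at most $1+\delta$ times its expectation with probability at least $\delta/(1+\delta)\ge\delta/2$. In that event $\rho_m(\hat O)\le(1+\delta)^7r$, and Lemma~\ref{lem:near} gives
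\[
\rho_m(O)\le(1+\delta)^7r+4\delta r\le(1+\delta)^{11}r .
\]
Since $sr^z=b_j$ and $z\le2$, the point $m$ then serves $O$.

Now view $p$ as a distribution on points of $\R^d$, adding up the probabilities of repeated points. We claim that $q_C(y)\ge\lambda\,p(y)$ for every $y$ in $\hat O$. If $y\in C$, then $q_C(y)\ge1/(2k)\ge\lambda$, because $|C|\le k$. Otherwise $y$ is a far point, which occurs once in $\hat O$. Then $p(y)\le2/(\delta s)$, and Lemma~\ref{lem:far} gives
\[
q_C(y)\ge\frac{\delta^3}{6ks}=\lambda\cdot\frac{2}{\delta s}\ge\lambda\,p(y).
\]
So every sequence of $M$ samples is at least $\lambda^M$ times as likely under $q_C$ as under $p$. Summing over the sequences whose mean serves $O$ gives probability at least $\lambda^M\delta/2=\gamma$. \qed
\end{proof}

This proves Theorem~\ref{thm:main} for $z=2$, and also for $z=1$ given the short proof in Section~\ref{sec:median}.

\section{Lower Bound}\label{sec:lower}

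We prove Theorem~\ref{thm:lower}. The points are basis vectors, as in~\cite{bjk}, but the clusters have size about $1/\eps$ instead of $1/\sqrt\eps$. Let $t=\lfloor1/(128\eps)\rfloor\ge4$ and $n=kt$, and let $X=\{e_1,\dots,e_n\}\subset\R^n$. Divide $X$ into $t$ groups of $k$ points. Let $\ctd$ consist of the clusterings in which every cluster has exactly one point from each group. Then $|\ctd|=(k!)^{t-1}\ge k^{k(t-1)/2}$, and each $\bO\in\ctd$ has $\opt_k(\bO)=k(t-1)$.

\begin{lemma}\label{lem:count}
A $k$-center $(c_1,\dots,c_k)$ is $(1+\eps)$-approximate for at most $k^{n/4}$ clusterings in $\ctd$.
\end{lemma}
\begin{proof}
Let $G$ be the $k\times n$ zero-one matrix whose $(j,a)$ entry is $1$ exactly when coordinate $a$ of $c_j$ exceeds $1/(2t)$. Suppose the $k$-center is $(1+\eps)$-approximate for $\bO\in\ctd$, with the clusters numbered so that $O_j$ is assigned to $c_j$. Let $A$ be the matrix whose $j$th row is the indicator vector of $O_j$. The mean $\mu_j$ of $O_j$ is this row divided by $t$. The cost exceeds the optimum by $t\sum_j\|c_j-\mu_j\|^2$, so $\sum_j\|c_j-\mu_j\|^2\le\eps k$.

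Each entry where $A$ and $G$ differ adds at least $1/(4t^2)$ to this sum. Hence they differ in at most $4\eps kt^2\le n/32$ entries. The matrix $A$ determines $\bO$, and the number of possible matrices is at most
\[
\sum_{l\le n/32}\binom{kn}{l}\le(32ek)^{n/32}\le k^{n/4},
\]
since $32e\le k^7$. \qed
\end{proof}

A list that handles half of $\ctd$ therefore has size at least
\[
\tfrac12\,k^{k(t-1)/2-kt/4}\ge\tfrac12\,k^{kt/8}=k^{\Omega(k/\eps)},
\]
which proves Theorem~\ref{thm:lower}. The bound also applies to randomized algorithms. If a random list handles each fixed clustering with probability at least $1/2$, then one of its outcomes handles half of $\ctd$.

\section{Extension to the list $k$-median problem}\label{sec:median}

Sections~\ref{sec:algo} and~\ref{sec:analysis} were written for both values of $z$. It remains to prove Lemma~\ref{lem:sample} for $z=1$, where the hypothesis is $\sum_{x\in P}\|x-\mu\|\le sr$. If $r=0$, all points equal $\mu$ and the uniform distribution works. Otherwise, define
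\[
w_x=\|x-\mu\|+\delta r,\qquad W=\sum_{x\in P}\frac1{w_x},\qquad p(x)=\frac1{Ww_x}.
\]
We have $\sum_xw_x\le(1+\delta)sr\le2sr$. By Cauchy--Schwarz, $W\ge s^2/\sum_xw_x\ge s/(2r)$. As $w_x\ge\delta r$, this gives $p(x)\le2/(\delta s)$.

Fact~\ref{fact:var}, multiplied by $W$, gives
\[
\E\sum_{x\in P}\frac{\|x-m\|^2}{w_x}\le(1+\delta)\sum_{x\in P}\frac{\|x-\mu\|^2}{w_x}\le(1+\delta)\sum_{x\in P}w_x .
\]
Since $2\|x-m\|\le w_x+\|x-m\|^2/w_x$, we conclude that
\[
\E\,\Phi_m(P)\le\Big(1+\frac\delta2\Big)\sum_{x\in P}w_x\le(1+\delta)^2sr .
\]
This completes the proofs of Lemma~\ref{lem:sample} and Theorem~\ref{thm:main}.

\section{Conclusion}

Repeatedly averaging $O(1/\eps)$ random points solves both list $k$-means and list $k$-median with lists of size $2^{\tilde O(k/\eps)}$. Apart from the sampling lemma, the only geometric tool in the analysis is the triangle inequality. For $k$-means with $k\ge2$ and small $\eps$, the logarithm of the optimal list size lies between $\Omega((k/\eps)\log k)$ and $O((k/\eps)\log(k/\eps))$. These bounds agree when $1/\eps$ is at most polynomial in $k$. We leave open whether the factor $\log(1/\eps)$ is needed for smaller $\eps$.

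\end{document}
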